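\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Gt}{\widetilde{G}}

\title[Mean-Field Limit of Unreliable Networks]{A Short Proof of the Mean-Field Limit of Unreliable Stochastic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Storage Networks; Propagation of Chaos; Nonlinear Markov Processes; Total Variation}
\subjclass[2010]{Primary: 60J27, 60K35; Secondary: 68M15}

\begin{document}

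\begin{abstract}
We consider a network of $N$ servers which fail at random and use their own bandwidth to keep two copies of each file. Aghajani, Robert and Sun have shown that, as $N$ gets large, the non-Markovian state of a server converges to a nonlinear Markov process, and that the servers become independent.

We give an elementary proof of this theorem. Conditioning on the last attempt to send a copy to a group of $k$ servers reduces the problem to a group of $k{+}1$ servers, and a downward induction on $k$ concludes. No martingale, tightness argument or measure-valued equation is needed. Under the original assumptions, the proof gives more: the sample paths of $k$ servers are within $O(k^2/N)$ in total variation of $k$ independent copies of the limit.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}
In a distributed storage system, files are protected against disk failures by keeping them on several servers. A failure erases everything a server holds. A file survives only if a remaining copy is duplicated before it is erased in turn. The basic parameters are the number $N$ of servers, their failure rate $\mu$ and the rate $\lambda$ at which each of them can make copies. This paper deals with the behavior of such a system for large $N$, when files have at most two copies.

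\subsection{Models with Global and with Local Duplication}
In Feuillet and Robert~\cite{FR} and Sun et al.~\cite{SFR}, copies are lost independently and the duplication capacity is pooled, so that the locations of files play no role. Aghajani et al.~\cite{ARS} introduced a model in which a server loses all its copies at once and can duplicate only its own files. They describe a server by its numbers of files with one copy and with two copies. This description is not Markovian, since it forgets which servers have files in common. Their main result, Theorem~2 of~\cite{ARS}, is that it nevertheless has a mean-field limit, given by a nonlinear Markov process on $\N^2$. (We follow the numbering of the arXiv version.)

Their proof, the only one we know of, is by compactness and uniqueness. The limit is constructed by a fixed point argument for Wasserstein metrics on path space. The empirical distribution is then written as a semimartingale, its error terms and its increasing process are estimated, and tightness is established. Finally, uniqueness for the limiting measure-valued equation, whose rates are unbounded, is obtained from exponential moments and a truncation.

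\subsection{Conditioning on the Last Attempt}
We replace these steps by one inequality, Proposition~\ref{MainProp}, which rests on two observations. Call a group of $k$ servers \emph{separated} if the second copies of its files are on distinct servers outside the group.
\begin{enumerate}
\item As long as it receives nothing, a separated group evolves, with high probability, as $k$ independent Markov chains. It sees the rest of the network only through failure times, and these do not depend on the state.
\item When an outside server attempts to send a copy to the group, the outcome is determined by the state of $k{+}1$ servers, the group and the sender. If these are separated, the group is still separated afterwards.
\end{enumerate}
Independent copies of the limit have the same two properties, with no error. By conditioning on the last attempt, the error for $k$ servers is thus bounded by an average of the errors for $k{+}1$ servers at earlier times, plus a small term. The bound we aim at is trivial for $k{=}N$, and it passes from $k{+}1$ to $k$. Only attempts, which have a bounded rate, enter the recursion, so the unbounded rates require no truncation. No result of~\cite{ARS} is used.

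\subsection{Related Methods}
Conditioning on the last interaction goes back to Wild~\cite{Wild} for the Boltzmann equation. The closest work is that of Graham and M\'el\'eard~\cite{GM93,GM94,GM97}. They obtain propagation of chaos in total variation on path space, for loss networks and Boltzmann models, by coupling the graph of all past interactions with a tree. Our induction can be seen as a one-step version of their idea, in which neither the graph nor the tree is built. Bounds of order $k^2/N$ for a class of models with bounded interactions are also given in Paul et al.~\cite{PPS}. Inequalities between levels $k$ and $k{+}1$ with the same shape as ours are used for diffusions by Lacker~\cite{Lacker} and Hess-Childs and Rowan~\cite{HR}; see Lacker et al.~\cite{LYZ} for their relation with the Yule process. The point specific to the present proof is that the inequality is one-sided and carries the separation event with it. This is what takes care of the lack of the Markov property.

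\subsection*{Outline of the Paper}
The network is defined in Section~\ref{ModSec} and the limiting process is constructed in Section~\ref{LimSec}. The mean-field result, Theorem~\ref{MFTheo}, is proved in Section~\ref{MFSec}. Section~\ref{DecSec} is a short complement on the decay of the number of files. The case of more than two copies is not considered.

\section{The Stochastic Model}\label{ModSec}
The model is that of~\cite{ARS}. There are $N{\geq}2$ servers, and we write $n{=}N{-}1$ throughout. At time $t$, $X^N_{i,0}(t)$ files have their only copy on server $i$, and $X^N_{i,j}(t){=}X^N_{j,i}(t)$ files are \emph{shared} by servers $i$ and $j$, with $X^N_{i,i}{\equiv}0$.

\begin{assumption}[Initial State]\label{Init}
Server $i$ owns $A_i$ files, where $A_1,\ldots,A_N$ are i.i.d.\ on $\N$, with a distribution not depending on $N$, and
\[
\beta=\E(A_1),\qquad \gamma=\E(A_1^2)<+\infty.
\]
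Each file has one copy on its owner and one on another server, chosen uniformly and independently of everything else.
\end{assumption}
Note that $\beta{\leq}\gamma$ and $\beta^2{\leq}\gamma$.

\subsection*{Transitions of the Network}
The dynamics is driven by the following Poisson processes, independent of each other and of the initial state.
\begin{itemize}
\item \emph{Failures.} Server $i$ fails at rate $\mu{>}0$. For each server $j{\neq}i$, $X^N_{i,j}$ is then added to $X^N_{j,0}$, after which $X^N_{i,0}$ and all the $X^N_{i,j}$ are set to $0$.
\item \emph{Attempts.} For $j{\neq}i$, an attempt from $j$ to $i$ occurs at rate $\lambda/n$, with $\lambda{>}0$. If $X^N_{j,0}{>}0$, then $X^N_{j,0}$ decreases by $1$ and $X^N_{i,j}$ increases by $1$. Otherwise nothing happens.
\end{itemize}
The distribution of $(X^N(t))$ is invariant under permutations of the servers.

\subsection*{The Reduced State}
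Server $i$ is described by
\[
R_i^N(t)=\left(R^N_{i,1}(t),R^N_{i,2}(t)\right)=\Big(X^N_{i,0}(t),\ \sum_{j=1}^N X^N_{i,j}(t)\Big).
\]
A server in state $r{=}(r_1,r_2)$ has \emph{load} $|r|{=}r_1{+}r_2$, and it is \emph{busy} if $r_1{>}0$. We set $e_1{=}(1,0)$ and $e_2{=}(0,1)$.

\section{The Limiting Process}\label{LimSec}
An \emph{isolated server} is the Markov chain on $\N^2$ with transitions
\begin{equation}\label{Iso}
r\mapsto
\begin{cases}
(0,0) &\text{at rate } \mu,\\
r-e_1+e_2 &\text{at rate } \lambda\ind{r_1>0},\\
r+e_1-e_2 &\text{at rate } \mu r_2.
\end{cases}
\end{equation}
They stand for its own failure, a duplication, and the failure of a server sharing a file with it. If a fraction $p(t)$ of the network is busy, a server should in addition receive copies at rate $\lambda p(t)$. This leads to the equation
\begin{multline}\label{SDE}
\diff \Rb(t)=-\Rb(t-)\,\cN_\mu(\diff t)+(e_2{-}e_1)\ind{\Rb_1(t-)>0}\cN_\lambda(\diff t)\\
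+(e_1{-}e_2)\,\overline{\cN}_\mu\left(\diff t,[0,\Rb_2(t-)]\right)+e_2\,\overline{\cN}_\lambda\left(\diff t,[0,p(t)]\right)
\end{multline}
for $\Rb{=}(\Rb_1,\Rb_2)$, together with the condition
\begin{equation}\label{Fix}
p(t)=\P\left(\Rb_1(t)>0\right),\qquad t\geq 0.
\end{equation}
Here $\cN_\xi$ and $\overline{\cN}_\xi$ are Poisson processes with constant intensity $\xi$, on $\R_+$ and $\R_+^2$ respectively. The four processes and $\Rb(0)$ are independent. Relations~\eqref{SDE} and~\eqref{Fix} are the McKean--Vlasov equations of~\cite{ARS} in vector form.

\begin{theorem}[McKean--Vlasov Process]\label{MVTheo}
For any initial distribution on $\N^2$, Equations~\eqref{SDE} and~\eqref{Fix} have a unique c\`adl\`ag solution.
\end{theorem}
\begin{proof}
Let $p:\R_+{\to}[0,1]$ be a Borel function. Equation~\eqref{SDE} forces
\begin{equation}\label{Load}
|\Rb(t)|\leq|\Rb(0)|+\overline{\cN}_\lambda([0,t]{\times}[0,1]).
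\end{equation}
Only finitely many Poisson points can therefore act on a bounded time interval, and~\eqref{SDE} has a unique solution $\Rb{}^{p}$, built jump by jump. Let $\Phi p(t)$ be the probability that $\Rb{}^{p}(t)$ is busy; it is right-continuous in $t$. The solutions $\Rb{}^{p}$ and $\Rb{}^{q}$ agree on $[0,t]$ unless $\overline{\cN}_\lambda$ has a point between the graphs of $p$ and $q$ over $[0,t]$. Hence
\[
|\Phi p(t)-\Phi q(t)|\leq\lambda\int_0^t|p(s)-q(s)|\diff s.
\]
So $\Phi$ is a contraction with ratio $1/2$ for the complete metric $\sup_t e^{-2\lambda t}|p(t){-}q(t)|$, and Condition~\eqref{Fix} says that $p$ is its unique fixed point.
\end{proof}

From now on, $\Rb$ is the solution with
\begin{equation}\label{Start}
\Rb(0)=(0,A+P),
\end{equation}
where $A$ is distributed as $A_1$ and $P$ is an independent Poisson variable with mean $\beta$. This initial distribution is implicit in~\cite{ARS}; Lemma~\ref{InitLem} shows that Assumption~\ref{Init} imposes it. By Relation~\eqref{Load},
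\begin{equation}\label{Mean}
\E\,|\Rb(t)|\leq 2\beta+\lambda t.
\end{equation}

\section{Mean-Field Limit}\label{MFSec}
Let $\Rb{}^{(1)},\Rb{}^{(2)},\ldots$ be independent copies of $\Rb$. The \emph{histories} of $k$ servers up to time $t$ are
\[
H_k(t)=\left(R^N_1(s),\ldots,R^N_k(s)\right)_{0\leq s\leq t},\qquad
\Hb_k(t)=\left(\Rb{}^{(1)}(s),\ldots,\Rb{}^{(k)}(s)\right)_{0\leq s\leq t}.
\]
They are random elements of $\cD_t^k$, where $\cD_t$ is the space of c\`adl\`ag functions from $[0,t]$ to $\N^2$. Let $\Lambda^N(t){=}N^{-1}\sum_i\delta_{R_i^N(t)}$ be the empirical distribution, and $\Lambda(t)$ the distribution of $\Rb(t)$. We write $d_{TV}(U,V){=}\sup_B|\P(U{\in}B){-}\P(V{\in}B)|$, and $\E(U;B)$ for $\E(U\mathbf{1}_B)$.

\begin{theorem}[Mean-Field Convergence]\label{MFTheo}
Under Assumption~\ref{Init}, the following holds for every $T{>}0$.
\begin{enumerate}
\item For $1{\leq}k{\leq}N$,
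\begin{equation}\label{TV}
d_{TV}\left(H_k(T),\Hb_k(T)\right)\leq(3+5\gamma+\lambda T)\,e^{3\lambda T}\,\frac{k(k+1)}{N-1}.
\end{equation}
In particular, for fixed $k$, the process $(R^N_1(t),\ldots,R^N_k(t))$ converges in distribution to $k$ independent copies of $(\Rb(t))$.
\item For every bounded function $f$ on $\N^2$,
\begin{equation}\label{LLN}
\lim_{N\to+\infty}\E\Big(\sup_{0\leq t\leq T}\left|\Lambda^N(t)(f)-\Lambda(t)(f)\right|\Big)=0.
\end{equation}
In particular, $(\Lambda^N(t))$ converges in distribution to $(\Lambda(t))$ in the Skorohod space $\cD(\R_+,\mathcal{P}(\N^2))$.
\end{enumerate}
\end{theorem}
The two convergences in distribution form Theorem~2 of~\cite{ARS}.

\subsection{Separated Groups of Servers}
A set of servers is \emph{separated} if no file has both copies in the set, and each server outside shares at most one file in total with the servers of the set. We write $I{=}\{1,\ldots,k\}$, and $S_k(t)$ for the event that $I$ is separated at time $t$. The first lemma deals with time $0$; it is a Poisson approximation in the manner of Le Cam~\cite{LeCam}.

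\begin{lemma}\label{InitLem}
For $k{<}N$ and $F:(\N^2)^k{\to}[0,1]$,
\[
\E\left(F(H_k(0));S_k(0)\right)\geq\E F(\Hb_k(0))-5\gamma k^2/n.
\]
\end{lemma}
\begin{proof}
The mean number of files with both copies in $I$ is $\beta k(k{-}1)/n{\leq}\gamma k^2/n$. Given $(A_i)$, the number of files that a server $j{>}k$ shares with $I$ is a sum of independent Bernoulli variables, with total mean $M_j{=}(A_1{+}\cdots{+}A_k{+}kA_j)/n$. By a union bound on pairs, it exceeds $1$ with probability at most $\E(M_j^2)/2{\leq}2\gamma k^2/n^2$. Summing over $j$ gives $\P(S_k(0)^c){\leq}3\gamma k^2/n$.

On $S_k(0)$ one has $R^N_i(0){=}(0,A_i{+}B_i)$ for $i{\in}I$, where $B_i$ counts the files on $i$ whose owner is outside $I$. The vector $(B_i)_{i\in I}$ is independent of $(A_i)_{i\in I}$. It remains to show that it is within $2\gamma k^2/n$, in total variation, of $k$ independent Poisson variables with mean $\beta$. Given their number $B{=}B_1{+}\cdots{+}B_k$, these files fall independently and uniformly on $I$. By Poisson splitting, it is thus enough to compare $B$ with a Poisson variable with mean $k\beta$.

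Grouping the files by owner, $B$ is a sum of $N{-}k$ independent copies of a variable $W$ such that
\[
\E(W)=\theta:=k\beta/n,\qquad \E(W(W-1))\leq\eta:=\gamma k^2/n^2.
\]
Since $\ind{W=0}{\geq}1{-}W$ and $\ind{W=1}{\geq}W{-}W(W{-}1)$, these relations give $\P(W{=}0){\geq}1{-}\theta$ and $\P(W{=}1){\geq}\theta{-}\eta$. A Poisson variable with mean $\theta$ satisfies the same relations. The two distributions therefore have a common mass of at least $1{-}\eta$, and $B$ is within $(N{-}k)\eta{\leq}\gamma k^2/n$ of a Poisson variable with mean $(N{-}k)\theta$. Raising this mean to $k\beta$ costs at most $k\beta{-}(N{-}k)\theta{=}\beta k(k{-}1)/n{\leq}\gamma k^2/n$.
\end{proof}

The second lemma is the first observation of the introduction. An attempt from a server outside $I$ to a server of $I$ is called \emph{incoming}.

\begin{lemma}\label{IsoLem}
Start the network from a state in which $I$ is separated and has total load $m$, and suppress the incoming attempts. There is a coupling with independent isolated servers $Z_1,\ldots,Z_k$, with $Z_i(0){=}R_i^N(0)$, such that, with probability at least
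\[
1-\lambda ku\,(k+m)/n,
\]
the set $I$ is separated and $(R^N_i)_{i\in I}{=}(Z_i)_{i\in I}$ on the whole interval $[0,u]$.
\end{lemma}
\begin{proof}
Let $\tau$ be the time of the first attempt from a server of $I$ to a server which belongs to $I$ or already shares a file with $I$. Before $\tau$ the set $I$ receives no copy, so its total load is at most $m$ and there are at most $k{+}m$ such targets at any time. Hence $\P(\tau{\leq}u){\leq}\lambda ku(k{+}m)/n$.

No other event can destroy separation, so $I$ is separated before $\tau$. Until then $(R^N_i)_{i\in I}$ moves only in the following cases, for some $i{\in}I$:
\begin{itemize}
\item server $i$ fails, at rate $\mu$;
\item server $i$ is busy and makes an attempt, at rate $\lambda$;
\item one of the $R^N_{i,2}$ distinct servers sharing a file with $i$ fails, at rate $\mu R^N_{i,2}$.
\end{itemize}
By separation, each of these changes only the coordinate $i$, and does so as in~\eqref{Iso}. Set $Z{=}(R^N_i)_{i\in I}$ before $\tau$. At time $\tau$, let only the coordinate of the sender move, by $e_2{-}e_1$ if it is busy. After $\tau$, run $Z$ as $k$ isolated servers with independent randomness. Whatever the state of the network, $Z$ jumps with the rates of $k$ independent chains~\eqref{Iso}, so it has the required distribution.
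\end{proof}

\subsection{The Induction}
Fix $N$ and $T$, and let
\[
c=3+5\gamma+\lambda T,\qquad \varphi_k(t)=\frac{c}{n}\,k(k+1)\,e^{3\lambda t}.
\]

\begin{prop}\label{MainProp}
For $1{\leq}k{\leq}N$, $0{\leq}t{\leq}T$ and any measurable $F:\cD_t^k{\to}[0,1]$,
\begin{equation}\label{Main}
\E\left(F(H_k(t));S_k(t)\right)\geq\E F(\Hb_k(t))-\varphi_k(t).
\end{equation}
\end{prop}
\begin{proof}
The case $k{=}N$ is trivial since $\varphi_N{\geq}1$. Let $k{<}N$, assume that the statement holds for $k{+}1$, and fix $t$ and $F$.

For $s{\leq}t$ and $\omega{\in}\cD_s^k$, let $G_s(\omega)$ be the expected value of $F$ when $\omega$ is continued on $[s,t]$ by $k$ independent isolated servers. With $|\omega(s)|$ the total load at time $s$, set
\[
\eps_s(\omega)=\lambda k(t-s)\,\frac{k+|\omega(s)|}{n},\qquad \Gt_s=(G_s-\eps_s)^+.
\]
For $\omega{\in}\cD_s^{k+1}$, let $K\omega{\in}\cD_s^k$ be the result of an attempt at time $s$ from server $k{+}1$ to a uniform $i{\in}I$. That is, keep the first $k$ paths and, if the last path is busy at time $s$, add $e_2$ to the terminal value of the $i$th one. Expectations involving $K$ include the average over $i$. Finally, let
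\[
w=e^{-\lambda kt},\qquad \nu(\diff s)=\lambda k\,e^{-\lambda k(t-s)}\diff s.
\]
We use an elementary fact, seen by reversing time. A Poisson process with rate $a$ and i.i.d.\ marks has no point in $(0,t]$ with probability $e^{-at}$, and its last point there is in $\diff s$ with probability $ae^{-a(t-s)}\diff s$. Given this point and its mark, the process on $[0,s)$ has its unconditional distribution.

\smallskip\noindent\emph{Step 1: the limit.}
Consider the points in $(0,t]{\times}[0,1]$ of the $k$ processes $\overline{\cN}_\lambda$ driving $\Hb_k$. They occur at rate $\lambda k$. Given that the last one is at time $s$, it belongs to a uniform server $i{\in}I$, and adds $e_2$ to its state with probability $p(s)$, independently of the past. Afterwards the $k$ servers are isolated. By~\eqref{Fix}, the event that $\Rb{}^{(k+1)}(s)$ is busy also has probability $p(s)$, and it is independent of $\Hb_k(s)$. Since there is almost surely no jump at a fixed time, one gets
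\begin{equation}\label{Step1}
\E F(\Hb_k(t))=w\,\E G_0(\Hb_k(0))+\int_0^t\E G_s(K\Hb_{k+1}(s))\,\nu(\diff s).
\end{equation}

\smallskip\noindent\emph{Step 2: the network.}
Incoming attempts occur at rate $a{=}\lambda k(N{-}k)/n$, with a sender $j{>}k$ and a receiver $i{\in}I$ which are uniform and independent. Condition on the last one in $(0,t]$, at time $s$. The network before $s$ has its unconditional distribution, so by symmetry one can take $j{=}k{+}1$. If $I{\cup}\{k{+}1\}$ is separated just before the attempt, then $I$ is separated just after it: the sender shared no file with $I$ and now shares at most one. On $(s,t]$ the network evolves as in Lemma~\ref{IsoLem}. If $I$ is separated at time $s$ and has history $\omega$, this lemma shows that the conditional expectation of $F(H_k(t))\mathbf{1}_{S_k(t)}$ is at least $\Gt_s(\omega)$. The same holds with $s{=}0$ when there is no incoming attempt. Hence
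\begin{multline}\label{Step2}
\E\left(F(H_k(t));S_k(t)\right)\geq e^{-at}\,\E\big(\Gt_0(H_k(0));S_k(0)\big)\\
+\int_0^t\E\big(\Gt_s(KH_{k+1}(s));S_{k+1}(s)\big)\,ae^{-a(t-s)}\diff s.
\end{multline}

\smallskip\noindent\emph{Step 3: comparison.}
Since $(1{-}k/n)\lambda k{\leq}a{\leq}\lambda k$, one has $e^{-at}{\geq}w$ and $ae^{-a(t-s)}\diff s{\geq}(1{-}k/n)\nu(\diff s)$. As $\Gt_s$ takes values in $[0,1]$, Lemma~\ref{InitLem} applies to the first expectation on the right of~\eqref{Step2}, and the induction hypothesis to the second one. The right-hand side of~\eqref{Step2} is therefore at least
\[
w\Big(\E\Gt_0(\Hb_k(0))-\varphi_k(0)\Big)+\int_0^t\Big(\E\Gt_s(K\Hb_{k+1}(s))-\varphi_{k+1}(s)-\frac{k}{n}\Big)\nu(\diff s).
\]
This expression involves only the limiting process. Use $\Gt_s{\geq}G_s{-}\eps_s$ in it. By~\eqref{Mean}, the expected value of $\eps_s$ is in both terms at most $\lambda k(t{-}s)\,bk/n$, with $b{=}2{+}2\beta{+}\lambda T$. An integration by parts gives
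\[
w\,\lambda kt+\int_0^t\lambda k(t-s)\,\nu(\diff s)=\int_0^t\nu(\diff s).
\]
Subtracting from~\eqref{Step1}, and using $b{+}1{\leq}c$, we obtain
\begin{align*}
\E F(\Hb_k(t))-\E\left(F(H_k(t));S_k(t)\right)
&\leq w\varphi_k(0)+\int_0^t\Big(\varphi_{k+1}(s)+\frac{ck}{n}\Big)\nu(\diff s)\\
&\leq w\varphi_k(0)+\frac{c}{n}(k+1)(k+3)\int_0^te^{3\lambda s}\,\nu(\diff s).
\end{align*}
The last integral is $k(e^{3\lambda t}{-}w)/(k{+}3)$, so the last line equals $\varphi_k(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{MFTheo}}
Relation~\eqref{Main} with $t{=}T$, applied to the indicator functions of a set and of its complement, gives~\eqref{TV}.

The second assertion follows from the case $k{=}2$ by the usual second moment computation, as in Sznitman~\cite{Sznitman}. Let $g:\cD_T{\to}[0,1]$ be measurable. Expanding the square and using symmetry and~\eqref{TV},
\begin{equation}\label{Var}
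\E\bigg[\Big(\frac1N\sum_{i=1}^Ng(R_i^N)-\E g(\Rb)\Big)^2\bigg]\leq\frac1N+2\varphi_2(T),
\end{equation}
which tends to $0$ as $N$ goes to infinity. To prove~\eqref{LLN}, we may assume that $0{\leq}f{\leq}1$. Cut $[0,T]$ into finitely many intervals $J$ of length at most $\delta$, and let $g_J^-(\omega)$ and $g_J^+(\omega)$ be the infimum and the supremum of $f(\omega(t))$ over $t{\in}J$. For $t{\in}J$, $\Lambda^N(t)(f)$ lies between the empirical means of $g_J^-$ and $g_J^+$, and $\Lambda(t)(f)$ lies between $\E g_J^-(\Rb)$ and $\E g_J^+(\Rb)$. These two numbers differ by at most the mean number of jumps of $\Rb$ in $J$. By~\eqref{Mean}, this is at most $C\delta$, with $C{=}2\lambda{+}\mu(1{+}2\beta{+}\lambda T)$. Relation~\eqref{Var} for the functions $g_J^{\pm}$ then bounds the upper limit in~\eqref{LLN} by $C\delta$, and $\delta$ is arbitrary.

Finally, the topology of $\mathcal{P}(\N^2)$ is given by the metric $\sum_r2^{-|r|}|\pi(r){-}\pi'(r)|$. By~\eqref{LLN} for the indicator functions of points, the distance between $\Lambda^N(t)$ and $\Lambda(t)$ tends to $0$ in probability, uniformly on compact time intervals. This implies convergence in distribution in $\cD(\R_+,\mathcal{P}(\N^2))$.\qed

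\medskip\noindent\textbf{Remark.}
For $k{\geq}2$ and $\beta{>}0$, the order $1/N$ in~\eqref{TV} is optimal. With probability at least $\P(A_1{\geq}1)(1{-}e^{-2\mu T})/n$, servers $1$ and $2$ share an initial file and one of them fails before $T$. They then jump simultaneously, which independent copies of $\Rb$ almost surely never do.

\section{A Bound on the Decay of the Network}\label{DecSec}
The limit is used in~\cite{ARS} to bound the number of surviving files per server, $L(t){=}\E(\Rb_1(t){+}\Rb_2(t)/2)$. For completeness we give a short derivation of their exponent. It also applies to $L^N(t){=}\E(R^N_{1,1}(t){+}R^N_{1,2}(t)/2)$, for every $N$.

\begin{prop}
Let $\rho{=}\lambda/\mu$ and $\kappa{=}\big(3{+}\rho{-}\sqrt{(3{+}\rho)^2{-}8}\big)/2$. For $t{\geq}0$ and $N{\geq}2$,
\[
\max\left(L(t),L^N(t)\right)\leq\frac{2\beta}{2-\kappa}\,e^{-\mu\kappa t}.
\]
\end{prop}
\begin{proof}
Let $m_1(t)$ and $m_2(t)$ be the means of the two coordinates of $\Rb(t)$, or of $R_1^N(t)$, and let $q(t){\leq}m_1(t)$ be the probability of being busy. Taking expectations in the dynamics, and using symmetry for the network, gives in both cases
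\[
m_1'=-\lambda q+\mu(m_2-m_1),\qquad m_2'=2\lambda q-2\mu m_2,
\]
with $m_1(0){=}0$ and $m_2(0){=}2\beta$. One has $0{<}\kappa{<}1$ and $\rho\kappa{=}(1{-}\kappa)(2{-}\kappa)$. The function $V{=}m_1{+}m_2/(2{-}\kappa)$ thus dominates $m_1{+}m_2/2$ and satisfies
\[
V'=-\mu\kappa V-\mu(1-\kappa)(m_1-q)\leq-\mu\kappa V.\qedhere
\]
\end{proof}
Proposition~4 of the arXiv version of~\cite{ARS} has the same exponent, with the prefactor $L(0){=}\beta$. A larger prefactor is necessary when $\beta{>}0$, since $L'(0){=}{-}\mu m_1(0){=}0$.

\end{document}
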